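\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Comment on the onset of ferromagnetic order above a Vlasov instability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a recent Comment~\cite{TPL}, Teles, Pakter and Levin (TPL) asked whether the linear instability of a homogeneous state marks the transition to a ferromagnetic quasi-stationary state (qSS). They worked with the generalized Hamiltonian mean field (gHMF) model~\cite{gHMF}, whose pair potential on the ring is $\phi(\theta)=-K\cos\theta-K_2\cos2\theta$. Following Yamaguchi and Barr\'e (YB)~\cite{YB}, they set $K_2=0.5$ and used the distributions $F_\alpha(p)\propto\exp(-\beta_2p^2/2-9p^4/4)$, with $\alpha=F_\alpha''(0)$. These have one peak for $\alpha\le0$ and two for $\alpha>0$. For $\alpha\simeq0.031$ their simulations gave a magnetization that oscillates about zero above the threshold. Ferromagnetic states appeared only at larger $K$, at first in coexistence with the oscillating ones. TPL concluded that the threshold allows no general prediction about the qSS. In their Reply~\cite{Reply}, YB identified the oscillating state with two traveling clusters and attributed the coexistence to finite size.

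Both sides rely on simulations and approximate theories. It is known that a unimodal state is stable below its threshold~\cite{YBBDR}, and that small perturbations can carry an unstable state a finite distance away~\cite{instab}. Recent long-time results~\cite{FRS} start from a state that is already magnetized. None of this tells whether the magnetization created by an instability survives. TPL remark in Ref.~\cite{mixing} that the question is analytically open even for concave distributions.

Here we prove two theorems, which cover both the $N$-particle dynamics and the Vlasov equation. The first supplies a general prediction. For unimodal distributions, at every coupling above the threshold, the magnetization keeps its sign and does not decay, so that there is no paramagnetic window. The second proves the effect seen by TPL for two-beam distributions, and shows that it can be arbitrarily large. The system can stay paramagnetic, with macroscopic oscillations, at any given multiple of the threshold coupling.

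Like TPL, we consider states invariant under $(\theta,p)\to(-\theta,-p)$. Let $f_t$ be a solution of the Vlasov equation or the empirical measure of $N$ particles, with finite kinetic energy, and let $\la\cdot\ra$ denote averages over it. In both cases $f_t$ is carried by the area-preserving flow of
\begin{equation}\label{eom}
\dot\theta=p,\qquad \dot p=-Km\sin\theta-2K_2m_2\sin2\theta,
\end{equation}
where $m=\la\cos\theta\ra$ and $m_2=\la\cos2\theta\ra$. We take $K>0$ and $K_2\ge0$, and put $J=K+K_2$. The energy $E=(\la p^2\ra-Km^2-K_2m_2^2)/2$ is conserved, so that $|\dot m|\le(2E+J)^{1/2}$. The order parameter is that of TPL,
\[
\overline m(t,T)=\frac1T\int_t^{t+T}m(s)\,ds .
\]

We begin with the unimodal case. We call $F(p)$ unimodal if it is even, absolutely continuous and nonincreasing in $|p|$, has unit mass on the cylinder and finite kinetic energy, and satisfies
\begin{equation}\label{hyp}
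\frac1{K_c}\equiv\pi\!\int\Big|\frac{F'}{p}\Big|\,dp<\infty,\qquad F(r)-F(3r)\ge r^n
\end{equation}
for some $n$ and all small $r>0$. Here $K_c$ is the linear threshold~\cite{YB}. The class contains the Maxwellian, the concave parabolic profile of Ref.~\cite{mixing}, and every $F_\alpha$ with $\alpha\le0$. A \emph{rearrangement} of $F$ is a density whose level sets have the same areas as those of $F$. The Wasserstein distance $W_2$ is the least root mean square (rms) displacement that turns one distribution into another.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $F$ be unimodal, $K_2<2K_c/3$ and $K>K_c$. There are positive constants $m_*,a,c,C$, depending only on $F$, $K$ and $K_2$, with the following properties.}

(a) \emph{Let $W_2(f_0,F)\le\eps\le a$, and put $T_\eps=a\ln(1/\eps)$. Suppose that $|m|$ first reaches $m_*$ at a time $t_0\le\eps^{-a}$. Then $m$ does not vanish on $[t_0,t_0+T_\eps]$. For $1\le T\le T_\eps$, one has $|m|\ge m_*/2$ during a fraction at least $c/\ln(2+T)$ of $[t_0,t_0+T]$. Hence}
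\begin{equation}\label{resa}
|\overline m(t_0,T)|\ge \frac{c\,m_*}{2\ln(2+T)} .
\end{equation}

(b) \emph{Let $f_0$ be a rearrangement of $F$ with $E[f_0]=E[F]-\Delta$ and $0<\Delta\le a$. Then $m$ never vanishes, and $|m|\ge m_*$ somewhere in every time interval of length $C\ln(1/\Delta)$. For all $t\ge0$ and all $T\ge C\ln^2(1/\Delta)$,}
\begin{equation}\label{resb}
|\overline m(t,T)|\ge \frac{c}{\ln\ln(1/\Delta)} .
\end{equation}

For the flat-top distribution $F_0$ one has $K_c=\Gamma(1/4)/[3\Gamma(3/4)]\simeq0.986$, so the value $K_2=0.5$ is allowed. Part (a) applies to molecular dynamics. If $F$ has a finite fifth moment, the empirical measure of $N$ independent samples has mean $W_2^2=O(N^{-1/2})$~\cite{FG}. By convexity the same holds for particles drawn in mirror pairs. Thus $\eps=N^{-1/5}$ is admissible with probability tending to one. The condition on $t_0$ only asks that the instability develop within a power of $N$, whereas linear theory predicts a time of order $\ln N$. Part (a) also applies to $F_\alpha$ with small $\alpha>0$, viewed as a perturbation of $F_0$.

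A qSS is defined by letting $\eps\to0$ first and $t\to\infty$ afterwards. The functions $m(t_0+t)$ are uniformly Lipschitz, so they converge along subsequences as $\eps\to0$. By part (a), every limit has one sign for $t\ge0$, and its modulus is at least $m_*/2$ at arbitrarily late times. If it settles to a constant, that constant has modulus at least $m_*/2$. If it settles to a periodic or quasi-periodic function, that function has one sign and is not identically zero, so its mean is nonzero. \emph{Every stationary, periodic or quasi-periodic qSS produced by the instability of a unimodal state is therefore ferromagnetic.} Part (b) is an infinite-time statement for a fixed seed. We show below that such seeds exist arbitrarily close to $F$.

The proof uses a rearrangement inequality, of the type found in Refs.~\cite{rearr}, together with a virial identity. This pairing, and the aim of excluding returns to an unstable state, come from the theory of nonlinear waves~\cite{waves}. In ideal fluids, the twisting of material lines is known to prevent returns in strong norms~\cite{DEJ}. Here we have to exclude the return of a macroscopic observable, and we do so with a circulation identity. From now on $c$ and $C$ may change from line to line. They do not depend on $a$, which is chosen last.

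\medskip\noindent\textbf{Lemma 1.} \emph{Let $G$ be a rearrangement of $F$, and $D=\iint(G-F)\,p^2/2$. Then}
\begin{gather}
\sum_{k\ge1}\Big(\iint G\cos k\theta\Big)^2\le\frac{3D}{K_c},\qquad
\|G-F\|_1\le C\sqrt D,\label{L1}\\
\iint_{|p|<2w}|G-F|\le\eta(w)\sqrt D+\frac{D}{w^2},\label{L1b}
\end{gather}
\emph{where $\eta(w)\to0$ as $w\to0$.}

\noindent\emph{Proof.} Put $d\nu=|F'(b)|\,db$ for $b>0$, so that $\int d\nu/b=1/(2\pi K_c)$. The densities $F$ and $G$ are the $\nu$-integrals of the indicators of $B_b=\{|p|<b\}$ and $\Omega_b=\{G>F(b)\}$. These sets have equal areas. Hence $D=\int D_b\,d\nu$, where $D_b$ is the integral of $|p^2-b^2|/2$ over their symmetric difference.

Let the section of $\Omega_b$ at angle $\theta$ have length $2b[1+u_b(\theta)]$. Then $u_b\ge-1$, and $u_b$ has zero mean. A centered interval has the least kinetic energy for its length, so
\[
D_b\ge\frac{b^3}{3}\int u_b^2(3+u_b)\,d\theta\ge\frac{2b^3}{3}\int u_b^2\,d\theta .
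\]
The angular density of $G-F$ is $\int2bu_b\,d\nu$. By the Cauchy--Schwarz inequality its square has integral at most $3D/(\pi K_c)$. Bessel's inequality gives the first bound.

The set $|p^2-b^2|\le y$ has area at most $6\pi y/b$. The symmetric difference therefore has area at most $6\pi y/b+2D_b/y$, which is $C(D_b/b)^{1/2}$ for the best $y$. Integrating over $\nu$ and using Cauchy--Schwarz gives the second bound. Restricted to $b\le3w$, the same estimate gives the first term of (\ref{L1b}), with $\eta^2=C\int_0^{3w}d\nu/b$. For $b>3w$ we have $|p^2-b^2|/2>w^2$ on $|p|<2w$, which gives the second term. $\square$

\medskip
Let $\Phi_{s,t}$ be the flow of (\ref{eom}) from time $s$ to time $t$, and let $\Lambda(s,t)\ge1$ be its Lipschitz constant. We treat the two parts of the theorem together.

In case (a), let $G_t$ be the image of $F$ under $\Phi_{0,t}$, and put $\rho=\eps^{1/4}$. We work up to the first time $t_1\le\infty$ at which $\Lambda(0,t)=\eps^{-1/2}$. Until then $W_2(f_t,G_t)\le\rho^2$. The averages of a Lipschitz function over $f_t$ and $G_t$ thus differ by $O(\rho^2)$, and so do the kinetic energies. In case (b), put $G_t=f_t$, $\rho=0$ and $t_1=\infty$.

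In both cases $G_t$ is a rearrangement of $F$. Conservation of energy gives
\[
D=\tfrac12Km^2+\tfrac12K_2m_2^2+O(\rho^2),
\]
with the last term replaced by $-\Delta$ in case (b). By (\ref{L1}), $K_2m_2^2/2\le(3K_2/2K_c)D+O(\rho^2)$. Since $3K_2<2K_c$, we obtain
\begin{equation}\label{slave}
\sqrt D+|m_2|\le C(|m|+\rho).
\end{equation}
In case (b) we also obtain $Km^2/2\ge\Delta$. So $m$ never vanishes, although energy alone keeps it only at the size of the seed.

For the virial identity, let $\Psi(p)$ be even, equal to 1 for $|p|\le w$ and to 0 for $|p|\ge2w$. On the four quarters of $[w,2w]$, let it be the $C^2$ piecewise cubic with $w^3\Psi'''=-32,32,32,-32$. Then $0\le\Psi\le1$, $|\Psi'|\le2/w$ and $|\Psi''|\le8/w^2$. Put $g=(1-\Psi)/p$ and $V=-\la g(p)\sin\theta\ra$. From (\ref{eom}),
\begin{multline}\label{vir}
\dot V=-m+\la\Psi\cos\theta\ra\\
+\la g'\sin\theta\,(Km\sin\theta+2K_2m_2\sin2\theta)\ra .
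\end{multline}

\noindent\textbf{Lemma 2.} \emph{There are $m_*,C_1>0$ such that, if $\rho\le|m|\le m_*$ on $[s,t]\subset[0,t_1]$, then}
\[
\int_s^t|m|\le C_1\big(|m(s)|+|m(t)|\big).
\]

\noindent\emph{Proof.} Replace $f_t$ by $F$ in the two averages in (\ref{vir}). The first becomes zero. The second becomes $K\chi m$, where
\[
\chi=\pi\!\int Fg'\,dp=\pi\!\int\Big|\frac{F'}{p}\Big|(1-\Psi)\,dp
\]
tends to $1/K_c$ as $w\to0$. For $|m|\ge\rho$, Lemma 1 and (\ref{slave}) bound the error of this replacement:
\[
|\dot V-(K\chi-1)m|\le\big[C\eta(w)+C_w|m|\big]\,|m| .
\]
Here only $C_w$ depends on $w$. Choose first $w$ and then $m_*$ so small that $K\chi>1$ and $\dot V/m\ge(K/K_c-1)/2$. Since $V$ vanishes at $F$, we also have $|V|\le C_w|m|$. As $m$ has one sign on $[s,t]$, integration finishes the proof. $\square$

\medskip
The same $g$ provides seeds for part (b). Deform $F$ by the flow of the Hamiltonian $g(p)\sin\theta$ for a short time $\delta$. This preserves areas and the reflection symmetry. Taylor expansion gives $m=-\chi\delta+O(\delta^2)$, $m_2=O(\delta^2)$ and $D=\chi_2\delta^2/2+o(\delta^2)$, where $\chi_2=\pi\int|F'/p|(1-\Psi)^2dp\le\chi$. Hence $\Delta=(K\chi^2-\chi_2)\delta^2/2+o(\delta^2)>0$.

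Lemma 2 says that a small magnetization must grow or decay exponentially. The next lemma limits how far it can decay after it has been large. It rests on the Poincar\'e integral invariant, in the form that equates a phase space area with a difference of actions~\cite{MMP}.

\medskip\noindent\textbf{Lemma 3.} \emph{Suppose that $m$ has one sign on $[s,t]\subset[0,t_1]$, and that $|m|\ge m_*$ somewhere in this interval. Then}
\begin{equation}\label{noreturn}
|m(s)|+|m(t)|+\rho\ge c\,\Lambda(s,t)^{-n-4}.
\end{equation}

\noindent\emph{Proof.} We may assume $|m(s)|\le m_*/2$. Since $\dot m$ is bounded, we then have $|\int_s^tm|\ge c$.

The points $(0,0)$ and $(\pi,0)$ are at rest at all times. Follow the material line $(\theta,p)=\Phi_{s,u}(x,0)$, $0\le x\le\pi$, which joins them. Its circulation obeys
\[
\frac{d}{du}\int_0^\pi\! p\,\partial_x\theta\,dx
=\Big[\frac{p^2}2+Km\cos\theta+K_2m_2\cos2\theta\Big]_{x=0}^{x=\pi}.
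\]
The right-hand side equals $-2Km$, and the circulation vanishes at $u=s$. At time $t$ we therefore have the exact relation
\begin{equation}\label{circ}
\int_0^\pi p\,\partial_x\theta\,dx=-2K\int_s^tm\,du .
\end{equation}

Write $\Lambda=\Lambda(s,t)$. Since $|\partial_x\theta|\le\Lambda$, some point $(x,0)$ arrives with $|p|\ge4r$, where $r=c/\Lambda$. We take this $c$ small enough for (\ref{hyp}) to apply. The disc $Z$ of radius $r/\Lambda$ around that point starts in $|p|\le r$ and arrives in $|p|\ge3r$. Thus
\[
\iint_Z(F-F\circ\Phi_{s,t})\ge\pi(r/\Lambda)^2r^n\ge c\Lambda^{-n-4}.
\]
The flow preserves areas, and $G_t\circ\Phi_{s,t}=G_s$. The left-hand side is therefore at most $\|F-G_s\|_1+\|G_t-F\|_1$. Now apply (\ref{L1}) and (\ref{slave}). $\square$

\medskip\noindent\emph{Proof of Theorem 1.} A close return to $F$ requires strong stretching, by Lemma 3. We show that little stretching occurs while $m$ is small, and then count the returns. Counts of this kind are used in one-dimensional dynamics~\cite{DPU}.

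Fix a final time $\tau$, with $\tau\le\min(t_1,t_0+T_\eps)$ in case (a). Let $\mathcal A$ consist of the times in $[0,\tau]$ at which $|m|\ge m_*$, together with $\tau$ and, in case (b), with $0$. Let $d(t)$ be the distance from $t$ to $\mathcal A$. We claim that, with $\lambda=1/(2C_1)$,
\begin{equation}\label{decay}
|m(t)|\le Ce^{-\lambda d(t)}+C\sqrt\rho .
\end{equation}
We may assume $d(t)\ge1$ and $|m(t)|>2\rho$. Let $I$ be the component of $\{|m|>\rho\}$ that contains $t$. In case (a) it does not contain $0$, because $|m(0)|\le\eps$. For $r\le d(t)$, let $Y(r)$ be the integral of $|m|$ over $I\cap[t-r,t+r]$. At each end of this interval either $|m|=\rho$, or the value of $|m|$ contributes to $Y'$. Lemma 2 gives
\[
Y\le C_1(Y'+2\rho),\qquad Y(d)\le2C_1m_* .
\]
Hence $(Y-2C_1\rho)e^{-r/C_1}$ is nondecreasing, and $Y(1)\le C\rho+Ce^{-d/C_1}$. Since $\dot m$ is bounded, $Y(1)\ge c\,m(t)^2$. This proves (\ref{decay}).

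Next put $\omega=1/(1+d)$, so that $|\dot\omega|\le\omega^2$. For small $a$ we have $\sqrt\rho\le\omega^2$ on $[0,\tau]$. The linearization of (\ref{eom}) along any orbit is
\[
\ddot\xi=-(Km\cos\theta+4K_2m_2\cos2\theta)\,\xi .
\]
By (\ref{slave}) and (\ref{decay}) its coefficient is bounded by $C\omega^2$. The logarithmic derivative of $\dot\xi^2+\omega^2\xi^2$ is then at most $C\omega$. This gives $\Lambda(s,t)\le\omega(t)^{-1}\exp(C\int_s^t\omega)$. If $[s,t]$ meets $\mathcal A$, then $\int_s^t\omega\ge\ln[1+d(t)]$. For such intervals,
\begin{equation}\label{stretch}
\Lambda(s,t)\le\exp\Big(C\int_s^t\omega\Big).
\end{equation}

Consider case (a). We have $\int_0^\tau\omega\le\ln(1+t_0)+T_\eps$, so that
\begin{equation}\label{apriori}
\Lambda(s,\tau)\le(2\eps^{-2a})^C,\qquad 0\le s\le\tau .
\end{equation}
If $t_1\le t_0+T_\eps$, the choice $\tau=t_1$ contradicts the definition of $t_1$ for small $a$. All our estimates thus hold up to $t_0+T_\eps$. Let $s_0$ be the last time before $t_0$ at which $|m|=\rho$. Suppose that $|m|$ first came back to $\rho$ at a time $\tau\le t_0+T_\eps$. Then (\ref{noreturn}) and (\ref{apriori}) would give $3\eps^{1/4}\ge c\,\eps^{Ca}$, which is false for small $a$. So $m$ keeps its sign on $[s_0,t_0+T_\eps]$.

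Now take $\tau=t_0+T$, and call the components of $[t_0,\tau]\setminus\mathcal A$ gaps. Let $\mathcal N(\ell)$ be the number of gaps longer than $\ell$, and put $S=\int_{t_0}^\tau\omega$. For a given $\ell<T$, mark the midpoints of these gaps and also the time $\max(s_0,t_0-\ell/2)$. For small $a$ we have $\sqrt\rho\le e^{-\lambda T}$. By (\ref{decay}), $|m|+\rho\le Ce^{-\lambda\ell/2}$ at every marked time.

Between two consecutive marked times $|m|$ reaches $m_*$. By (\ref{noreturn}) and (\ref{stretch}), the integral of $\omega$ between them is at least $c\ell-C$. The part of the first interval that precedes $t_0$ contributes at most $\ln(1+\ell/2)$. Adding the intervals, we find a constant $\ell_0\ge1$ such that
\begin{equation}\label{count}
\mathcal N(\ell)\le CS/\ell,\qquad \ell\ge\ell_0 .
\end{equation}

Let $L$ be an upper bound on the lengths of the gaps, here $L=T$. Within the window, $d$ has slope $\pm1$ on the gaps and takes almost every value $u>0$ exactly $2\mathcal N(2u)$ times. For $r\ge\ell_0$ it follows that
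\begin{gather*}
\int_{d>r}\omega\,dt=\int_r^\infty\frac{2\mathcal N(2u)}{1+u}\,du\le\frac{CS}{r},\\
|\{d>r\}|=\int_r^\infty2\mathcal N(2u)\,du\le CS\ln(2+L).
\end{gather*}
Fix the constant $r$ so that the first bound is at most $S/2$. Then $S\le2|\{d\le r\}|$, and the second bound gives
\begin{equation}\label{final}
T\le C\,|\{d\le r\}|\,\ln(2+L).
\end{equation}
Among the times in the window with $|m|\ge m_*$, choose a maximal set with mutual distances at least 1. Let it have $k\ge1$ elements. Then $|\{d\le r\}|\le Ck$. Next to each chosen time, the window contains an interval of length $c$ on which $|m|\ge m_*/2$, and these intervals are disjoint. Hence $|\{d\le r\}|\le C|\{|m|\ge m_*/2\}|$. Together with (\ref{final}), this proves (a).

In case (b) the origin of time is arbitrary, so we take the window $[0,T]$, with $\tau=T$ and $S=\int_0^T\omega$. Since $m^2\ge2\Delta/K$, Eq.~(\ref{decay}) shows that no gap is longer than $L=C\ln(1/\Delta)$. Marking only the midpoints, we obtain $\mathcal N(\ell)\le1+CS/\ell$ for $\ell\ge\ell_0$. If $T\ge L^2$, then $S\ge T/(1+L)\ge L/2$, so (\ref{count}) holds again. Equation~(\ref{final}) and the estimate after it now give (\ref{resb}). $\square$

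\medskip
We turn to the bimodal case. Here the identity (\ref{vir}) works in the opposite direction, because it shows that only slow particles can sustain a mean magnetization.

\medskip\noindent\textbf{Theorem 2.} \emph{Consider any initial state, for any $N$ or in the Vlasov limit. Let $n_0$ be the initial fraction of particles with $|p|<2w$, and let $h=K|m|+2K_2|m_2|\le2J$. For all $w,T>0$ and $t\ge0$,}
\begin{equation}\label{para}
|\overline m(t,T)|\le n_0+\frac{14J}{w^2}+\frac{2}{wT}+\frac{16J}{w^3}\int_0^{t+T}\!h\,ds .
\end{equation}

\noindent\emph{Proof.} We correct $\la\Psi\ra$ by a pair term, as in the method of modified energies~\cite{CKSTT}. The correction is nonsingular for the same reason that two-body collisions do not change a homogeneous state in one dimension~\cite{BD}. Put
\[
Q(p,\tilde p)=\frac{\Psi'(p)-\Psi'(\tilde p)}{p-\tilde p}
=\int_0^1\Psi''\big(up+(1-u)\tilde p\big)\,du ,
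\]
and let double brackets denote averages over pairs of particles. Since $\phi'$ is odd,
\[
\frac{d\la\Psi\ra}{dt}=-\la\la\Psi'(p)\phi'(\theta-\tilde\theta)\ra\ra
=-\frac12\Big\la\!\Big\la Q\,\frac{d\phi(\theta-\tilde\theta)}{dt}\Big\ra\!\Big\ra .
\]
We have $|\phi|\le J$ and $|Q|\le8/w^2$. Since $|\dot p|\le h$, we also have $|\dot Q|\le32h/w^3$. Integration by parts in time gives
\[
\la\Psi\ra_t\le n_0+\frac{8J}{w^2}+\frac{16J}{w^3}\int_0^th\,ds .
\]
Now average (\ref{vir}) over $[t,t+T]$. The bounds $|g|\le1/w$ and $|g'|\le3/w^2$ give (\ref{para}). $\square$

\medskip
The last term in (\ref{para}) grows only while the field is large, so it is little affected by the long linear stage of an instability.

To apply the theorem, take the two beams
\[
F^{(2)}(p)=\tfrac12\big[F(p-p_0)+F(p+p_0)\big],
\]
where $F$ is unimodal with threshold $K_c$. Fix any $K>2K_c$ and $K_2<4K_c/3$, and let $p_0$ be large. Shifted by $\pm ip_0$, the spectral function $1+\pi K\int F^{(2)\prime}dp/(p-iz)$ converges in $\mathrm{Re}\,z>0$ to that of $F$ at coupling $K/2$. The latter has a positive root, so $F^{(2)}$ is unstable by Hurwitz's theorem. Its threshold is thus at most $2K_c+o(1)$.

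Perturb both beams by the same seed of Theorem 1(b), taken for the couplings $K/2$ and $K_2/2$. Let $A(t)$ be the magnetization of that seed when it evolves in isolation. We claim that
\begin{gather}
m(t)=A(t)\cos p_0t+O(e^{Ct}/p_0),\label{beat}\\
|\overline m(t,T)|\le C\Big(\frac1{p_0^2}+\frac1{p_0T}+\frac{t+T}{p_0^3}\Big),\label{beams}
\end{gather}
with constants independent of $p_0$ and of the seed. The second estimate is (\ref{para}) with $w=p_0/4$, because $n_0\le C/p_0^2$ by Chebyshev's inequality.

For the first, write $\theta=\vartheta\pm p_0t$ and $p=v\pm p_0$ in the two beams. The force of one beam on a particle of the other is the average of $-\frac12\phi'(\vartheta-\tilde\vartheta\pm2p_0t)$. Use $d\phi/dt=(\pm2p_0+v-\tilde v)\phi'$, and recall that accelerations are bounded by $2J$. The time integral of this force then has rms value $O((1+t)^2/p_0)$. Apart from this impulse, each beam obeys the equations of the isolated system. Compare each particle with the particle of the isolated system that starts at the same point. The forces are Lipschitz, so Gronwall's inequality bounds their rms distance by $Ce^{Ct}/p_0$. This gives (\ref{beat}).

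By Theorem 1(b), the envelope $|A|$ grows from an arbitrarily small value to $m_*$ and keeps returning there. On any fixed time interval, (\ref{beat}) therefore describes macroscopic oscillations once $p_0$ is large. By (\ref{beams}), their mean remains negligible for all times $o(p_0^3)$. This is the oscillating paramagnet of TPL, and the ratio of $K$ to the linear threshold can be as large as we wish.

We note what these results leave open. We do not know whether the logarithms in (\ref{resa}) and (\ref{resb}) can be removed, so we have not excluded an aperiodic limit whose mean decays like $1/\ln T$. The second condition in (\ref{hyp}) leaves out the water bag. Theorem 2 is useful for well separated peaks and for long but finite times. Neither theorem determines the order of the transition, or settles the coexistence observed at $\alpha\simeq0.031$.

To conclude, whether the linear threshold signals symmetry breaking depends on the shape of the momentum distribution. With two separated peaks, the failure reported by TPL is a theorem, and it can be arbitrarily large. With a single peak it does not occur. At every coupling above the threshold the magnetization keeps its sign and does not decay, and any stationary, periodic or quasi-periodic qSS that follows is ferromagnetic.

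\end{document}
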